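\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Torus charts and automorphisms of the space of 2-friezes]
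{Torus charts and automorphisms\\ of the space of 2-friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morier-Genoud, Ovsienko and Tabachnikov constructed a cluster structure on the
variety of closed 2-friezes of width $n-4$. We prove, for all $n\geq7$, that this
structure is rigid. Every open algebraic torus in the variety has the positivity
and integrality properties of the zig-zag charts, and it is a cluster chart if and
only if its quiver is in the right mutation class. We also find all algebraic
automorphisms of the variety. They form a dihedral group of order $4n$ if $3\nmid n$.
If $3\mid n$, they form, modulo a two-dimensional torus, an extension of
$\PGL_2(\Z)$ by a finite cyclic group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The closed 2-friezes of width $n-4$ form an affine variety $\F_n$ of dimension $2n-8$.
Morier-Genoud, Ovsienko and Tabachnikov identified it with a space of $n$-gons and
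gave it a cluster structure. By \cite[Theorem 2]{MOT}, the entries on any double
zig-zag identify an open subset of $\F_n$ with $(\C^*)^{2n-8}$, and the positive
friezes with $\R_{>0}^{2n-8}$.

This construction starts from the pattern. We ask how much of the result is
determined by the variety. Thus we start from an arbitrary open torus in $\F_n$,
or an arbitrary automorphism, and assume no compatibility with clusters, with
positivity or with the symplectic form. We extend the theorem of \cite{MOT} to all
open tori and prove a converse to it. When $3\nmid n$, it turns out that the variety
remembers the whole pattern, up to translations and reflections.

\subsection{2-friezes and polygons}

Throughout the paper,
$$
n\geq7,\qquad w=n-4,\qquad d=2n-8.
$$
By \cite[Theorem 1]{MOT}, $\F_n$ is the variety of $2n$-periodic complex sequences
$(c_j)$ for which all solutions of
\begin{equation}\label{Diff}
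V_i=c_{2i}V_{i-1}-c_{2i-1}V_{i-2}+V_{i-3}
\end{equation}
are $n$-periodic. Equivalently, it is the space of $n$-gons $(V_i)$ in $\C^3$ with
$\det(V_{i-1},V_i,V_{i+1})=1$, modulo $\SL_3$. If $3\nmid n$, it is also the moduli
space of $n$-gons in the projective plane.

We write $f_{r,j}$ for the entry of the frieze in row $r$ and column $j$. The entries
belong to the algebra $\A_n$ of regular functions on $\F_n$. They satisfy
$f_{1,j}=c_j$, $f_{0,j}=f_{w+1,j}=1$, and
\begin{equation}\label{Rule}
f_{r,j-1}f_{r,j+1}=f_{r,j}+f_{r-1,j}f_{r+1,j},
\qquad
f_{r,j+n}=f_{w+1-r,j}.
\end{equation}
The friezes with real positive entries, which correspond to convex polygons, form a
subset $\F_n^0$.

A \emph{double zig-zag} consists of two adjacent entries in each of the rows
$1,\ldots,w$, the pair moving by at most one column from each row to the next.
Double zig-zags are clusters. The quiver of two adjacent columns is a
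$2\times w$ grid, denoted by $\Qc$. It is of finite type for $n\leq8$, of type
$E_8^{(1,1)}$ for $n=9$, and its mutation class is infinite for $n\geq10$.

\subsection{Earlier work}

The correspondence between friezes and polygons was extended to $\SL_k$ in
\cite{MOST}. Its relation to Scott's cluster structure on Grassmannians \cite{Sco}
is explained in \cite{BFGST}. Castronovo, Gorsky, Simental and Speyer \cite{CGSS}
determined which points of the top positroid stratum of $\Gr(3,n)$ lie in a cluster
chart. Our question is which open tori are cluster charts.

Cao and Li \cite{CL} proved that the set of cluster variables determines the clusters.
The variety alone need not determine them, as an example of Zhou \cite{Zho} shows.
Fraser \cite{Fra} constructed a braid group action on Grassmannian cluster algebras,
conjectured a description of the group of symmetries that preserve clusters, and
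computed this group for $\Gr(3,9)$ and $\Gr(4,8)$. Groups of \emph{all} algebraic
automorphisms were computed by \`El'-Huti \cite{ElH} for cubic surfaces of Markov
type, by Blanc and Dolgachev \cite{BD} for cluster algebras of rank two (including
$\F_5$), and by March\'e and Simon \cite{MS} for $\SL_2$-character varieties of
closed surfaces.

Like \cite{MS}, we work with valuations at infinity. Our main outside tools are the
theta basis of Gross, Hacking, Keel and Kontsevich \cite{GHKK} and its valuative
independence, due to Cheung, Magee, Mandel and Muller \cite{CMMM}. The principle that
theta functions are intrinsic is due to \cite{GHKK} and to Keel and Yu \cite{KY}.
It does not by itself single out the cluster variables. For that we study the signs
in a tropical version of \eqref{Rule}.

\section{Definitions and main results}

\subsection{Torus charts}

A \emph{chart} is a Zariski open subset of $\F_n$ isomorphic to $(\C^*)^d$.
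A \emph{cluster chart} is the set where all the variables of some cluster are nonzero.
Recall the 2-form
$$
\omega=\sum_{i<j}b_{ij}\,\dlog x_i\wedge\dlog x_j,
$$
where $(x_i)$ is a cluster and $(b_{ij})$ is its exchange matrix. It does not depend
on the cluster \cite{GSV}.

\begin{thm}\label{ThmPos}
For every chart $T$ there are prime elements $z_1,\ldots,z_d$ of $\A_n$ with the
following properties.

(i) One has $T=\{z_1\cdots z_d\neq0\}$, and $z=(z_1,\ldots,z_d)$ is an isomorphism
$T\to(\C^*)^d$.

(ii) The chart contains $\F_n^0$, and $z$ maps $\F_n^0$ onto $\R_{>0}^d$.

(iii) Every entry of the frieze is a Laurent polynomial in $z$ with nonnegative
integer coefficients.

(iv) One has $\omega=\sum_{i<j}b_{ij}\dlog z_i\wedge\dlog z_j$ for an integer
skew-symmetric matrix $(b_{ij})$.
\end{thm}

\noindent
The proof is in Section \ref{PosSec}. In particular, the point $z=(1,\ldots,1)$ of any
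chart is a frieze of positive integers. The matrix in (iv) defines a quiver $\Qc_T$.
It depends only on $T$, because (i) determines the primes $z_i$ up to order and scalars.

\subsection{Automorphisms}

The algebra $\A_n$ has two evident automorphisms, the translation and the reflection:
$$
\tau(c_j)=c_{j+1},\qquad \iota(c_j)=c_{-j}.
$$
If $3\mid n$, there are others. The torus $G\cong(\C^*)^2$ acts by
$c_j\mapsto\lambda_jc_j$, where $\lambda_{j-1}\lambda_{j+1}=\lambda_j$. There is also
the involution
\begin{equation}\label{Sigma}
\sigma:(c_{3i-1},\,c_{3i},\,c_{3i+1})\longmapsto
(c_{3i+1},\;c_{3i-1}c_{3i+1}-c_{3i},\;c_{3i-1}),\qquad i\in\Z,
\end{equation}
which comes from the braid group action of \cite{Fra}, see Section \ref{SymSec}.
Our central result is that this list is complete.

\begin{thm}\label{ThmAut}
Let $\Aut\A_n$ be the group of all automorphisms of the $\C$-algebra $\A_n$.

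(i) If $3\nmid n$, then $\Aut\A_n=\langle\tau,\iota\rangle$ is dihedral of order $4n$.

(ii) If $n=3m$, then $\Aut\A_n=G\rtimes\Gamma$, where
$\Gamma=\langle\tau,\iota,\sigma\rangle$. The subgroup $\langle\tau^3\rangle$ is normal
in $\Gamma$, has order $2m$, and $\Gamma/\langle\tau^3\rangle\cong\PGL_2(\Z)$.

In both cases, every automorphism of $\F_n$ permutes the cluster charts.
\end{thm}

\noindent
The proof is in Section \ref{AutSec}. Part (i) says that the automorphisms of the
space of projective $n$-gons are generated by the dihedral relabelings of the vertices
and by projective duality.

\subsection{Recognition of cluster charts}

The converse to \cite[Theorem 2]{MOT} reads as follows.

\begin{thm}\label{ThmRec}
A chart $T$ is a cluster chart if and only if $\Qc_T$ is mutation equivalent to $\Qc$.
If $n\leq9$, every chart is a cluster chart.
\end{thm}

\begin{cor}\label{CorZ}
Let $3\nmid n$. The charts with quiver isomorphic to $\Qc$ are exactly those given by
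two adjacent columns, and the set of zig-zag charts is invariant under all
automorphisms of $\F_n$.
\end{cor}

\noindent
Both statements are proved in Section \ref{RecSec}.

\begin{rem}
One would like to remove the condition on $\Qc_T$ for $n\geq10$ as well. We do not
prove this. Theorems \ref{ThmPos} and \ref{ThmAut} involve no such condition.
\end{rem}

\section{The algebra of regular functions}

\subsection{Seeds}

The algebra $\A_n$ is obtained from the homogeneous coordinate ring of $\Gr(3,n)$ by
setting the frozen variables equal to $1$, see \cite{Sco,BFGST}. The cluster algebras
with quiver $\Qc$ are locally acyclic, whatever the coefficients \cite{MSp}.
Consequently \cite{Mul}, $\A_n$ is the cluster algebra of $\Qc$, it equals its upper
cluster algebra, and it is a finitely generated normal domain.

We write $b_k$ for the columns of an exchange matrix $B$, and $[a]_+=\max(a,0)$.
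The exchange relations are $x_kx_k'=M_k^++M_k^-$, where
$M_k^\pm=\prod_i x_i^{[\pm b_{ik}]_+}$, and we put $y_k=M_k^+/M_k^-$.
Let $\Sigma_j$ be the seed formed by columns $j$ and $j+1$, oriented so that
\begin{equation}\label{Yhat}
y=\frac{f_{r-1,j+1}f_{r+1,j+1}}{f_{r,j+1}}\ \text{ at }f_{r,j},
\qquad
y=\frac{f_{r,j}}{f_{r-1,j}f_{r+1,j}}\ \text{ at }f_{r,j+1}.
\end{equation}
The mutations in column $j$ commute, and together they take $\Sigma_j$ to $\Sigma_{j+1}$.

\begin{lem}\label{FirstRow}
(i) If $j-i\not\equiv0,\pm2,\pm3\pmod{2n}$, then $c_i$ and $c_j$ are distinct members
of one cluster.

(ii) The variables $c_{j-1}$ and $c_{j+1}$ are exchanged by a mutation, with
$c_{j-1}c_{j+1}=c_j+f_{2,j}$.

(iii) The variables $c_j$ and $c_{j+3}$ are exchanged by a mutation, with
$c_jc_{j+3}=1+Z$ for a variable $Z$ common to the two clusters.
\end{lem}

\begin{proof}
For $|i|\leq w$, some double zig-zag contains $c_0$ and $f_{w,i}=c_{i+n}$. Together
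with the case $j-i=\pm1$, this gives (i). Part (ii) is \eqref{Rule}.

The vertices $c_0,c_1$ of $\Sigma_0$ span a quiver of type $A_2$. Put $p=f_{2,0}$ and
$q=f_{2,1}$. The five variables of the corresponding pentagon are, in cyclic order,
$$
c_{-1}=\frac{c_0+p}{c_1},\quad c_0,\quad c_1,\quad c_2=\frac{c_1+q}{c_0},\quad
Z=\frac{c_0q+c_1p+pq}{c_0c_1}.
$$
One has $c_{-1}c_2=1+Z$, and (iii) follows by translation.
\end{proof}

\subsection{Rescalings and the involution $\sigma$}\label{SymSec}

A \emph{rescaling} is an automorphism that multiplies each cluster variable by a scalar.
Equivalently, it multiplies the variables of one seed by scalars and preserves the $y_k$.
By \eqref{Rule}, it multiplies the entries $f_{0,j},f_{1,j},\ldots$ of column $j$ by
$$
1,\ \lambda_j,\ \lambda_j,\ 1,\ \lambda_j^{-1},\ \lambda_j^{-1},\ 1,\ \ldots,
\qquad\text{where }\lambda_{j-1}\lambda_{j+1}=\lambda_j.
$$
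Since $f_{n-3,j}=1$, the group of rescalings is $G$ if $3\mid n$, and is trivial otherwise.

Let $3\mid n$. Fraser's first braid generator replaces $(V_{3i+1},V_{3i+2},V_{3i+3})$
by $(V_{3i+2},W_i,V_{3i+3})$ for every $i$, where
$$
W_i=c_{6i+7}V_{3i+2}-V_{3i+1}=c_{6i+8}V_{3i+3}-V_{3i+4}.
$$
The consecutive determinants remain equal to $1$. From
$c_{2i}=\det(V_{i-3},V_{i-2},V_i)$ and $c_{2i-1}=\det(V_{i-3},V_{i-1},V_i)$ one finds
that the coefficients $c_7,\ldots,c_{12}$ become
$$
c_{10},\quad f_{2,9},\quad c_8,\quad c_{13},\quad f_{2,12},\quad c_{11}.
$$
So this generator induces $\sigma\tau$. By \cite[Section 5]{Fra}, it permutes the seeds
and preserves their quivers. Hence so does the group
$\Gamma^+=\langle\tau,\sigma\rangle$. Note that $\tau^3$ is central in $\Gamma^+$, and
that $\iota$ commutes with $\sigma$.

Put $\sigma_i=\tau^i\sigma\tau^{-i}$, for $i\in\Z/3$. This involution replaces $c_j$
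by $f_{2,j}$ for $j\equiv i\pmod 3$, and permutes the other $c_j$.

\subsection{Unique factorization}

We will use the following standard fact. If $R$ is a normal noetherian domain and an
open subset of $\Spec R$ has $R$ as its ring of functions, then its complement has
codimension at least two. In particular, this holds for the union of the cluster charts.

\begin{lem}\label{UFD}
In every seed of $\A_n$, the columns $b_k$ are primitive, and $b_i\neq\pm b_j$ for
$i\neq j$. The algebra $\A_n$ is factorial, its units are constants, and the cluster
variables are prime.
\end{lem}

\begin{proof}
Mutation preserves the greatest common divisor of each column, so the columns are primitive.

Suppose that $b_i=\pm b_j$. Then $b_{ij}=0$, and $x_ix_i'=x_jx_j'=P$ for a binomial $P$
in the other $d-2$ variables. The maps $(x_i,x_j)\mapsto(sx_i,s^{\mp1}x_j)$, $s\in\C^*$,
preserve all the $y_k$, and so are rescalings. Thus $3\mid n$ and $n\geq9$. Inverting the
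other variables gives an acyclic cluster algebra, presented by the two exchange relations
\cite{Mul,BFZ}. So the equations $x_i=x_i'=x_j=x_j'=P=0$ define a set of fixed points
of dimension $d-3=2n-11$. On the other hand, a nontrivial one-parameter subgroup of $G$
acts nontrivially on at least two of any three consecutive $c_j$. Its fixed points
therefore have dimension at most $2n/3<2n-11$, a contradiction.

In every seed, the exchange polynomials are thus irreducible and pairwise coprime.
By \cite[Corollary 1.7]{BFZ}, $\A_n$ is the ring of functions on the union of a cluster
chart and its $d$ neighbours. On this union, the divisor of $x_k$ is reduced and
irreducible. Hence $x_k$ is prime, and $\A_n$ is factorial by Nagata's criterion.
A unit is a Laurent monomial in the $x_k$ with trivial divisor, hence a constant.
\end{proof}

\subsection{Theta functions}\label{ThetaSec}

Let $\wt\A$ be the cluster algebra with invertible principal coefficients
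$t_1,\ldots,t_d$ at $\Sigma_0$. It is also a finitely generated normal domain equal to
its upper cluster algebra. Its seeds have $2d$ variables, with $x_{d+i}=t_i$. Their
extended exchange matrices $\wt B$ have linearly independent columns $\wt b_k$, and here
$y_k=x^{\wt b_k}$.

A \emph{monomial valuation} of a torus assigns integer weights to the coordinates, and
to a Laurent polynomial the least weight of its monomials. The terms of least weight
make up the \emph{initial form}.

The mutations leading from $\Sigma_0$ to $\Sigma_3$ form a reddening sequence, see
Example \ref{Entries}. Therefore \cite[Theorem 0.3 and Proposition 0.14]{GHKK} apply.
We need the following properties of the resulting basis, all from \cite{GHKK}.

\begin{enumerate}
\item[(T1)]
The algebra $\wt\A$ has a $\C$-basis $\wt\Theta$ with nonnegative integer structure
constants. It contains the cluster monomials and is stable under multiplication by
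Laurent monomials in~$t$.
\item[(T2)]
In each seed, an element of $\wt\Theta$ has the form $x^{\wt g}F(y_1,\ldots,y_d)$, where
$F$ is a polynomial with nonnegative integer coefficients and $F(0)=1$. The \emph{degree}
$\wt g$ is a bijection $\wt\Theta\to\Z^{2d}$. The product of the elements of degrees
$\wt g$ and $\wt g'$ contains the element of degree $\wt g+\wt g'$.
\item[(T3)]
Under mutation at $k$, the degree becomes $L_k\wt g+[\wt g_k]_+\wt b_k$. Here $L_k$ is the
linear map with $(L_k\wt g)_k=-\wt g_k$ and
$(L_k\wt g)_i=\wt g_i+[-\wt b_{ik}]_+\wt g_k$ for $i\neq k$.
\end{enumerate}

\noindent
Let $\Theta\subset\A_n$ be the image of $\wt\Theta$ under $t_i\mapsto1$. For
$\theta\in\Theta$, let $g(\theta)\in\Z^d$ consist of the first $d$ coordinates of the
degree of a lift. The next two properties are from \cite{CMMM}: see Theorems 1.1 and 1.4,
and the subsection on vertices of Newton polytopes.

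\begin{enumerate}
\item[(T4)]
The set $\Theta$ is a basis of $\A_n$, indexed by $g\in\Z^d$. For every monomial
valuation $v$ of the chart of $\Sigma_0$, one has
$v(\sum a_\theta\theta)=\min\{v(\theta):a_\theta\neq0\}$.
\item[(T5)]
In the expansion of $\theta\in\Theta$ in $\Sigma_0$, each vertex of the Newton polytope
has coefficient $1$.
\end{enumerate}

\noindent
Property (T5) requires that the wall functions $1+x^{\wt B\nu}$, where $\nu\geq0$ is
nonzero, remain nonconstant at $t=1$. This holds here. By \eqref{Yhat}, a vector in the
kernel of $B$ is, in each of the two columns, a multiple of $(1,1,0,-1,-1,0,\ldots)$,
and it can be nonzero only if $3\mid n$, in which case $w\geq5$.

\section{Torus charts}

\subsection{Proof of Theorem \ref{ThmPos}}\label{PosSec}

\begin{lem}\label{SameVal}
All open tori in $\F_n$ have the same monomial valuations. The same is true in
$\Spec\wt\A$.
\end{lem}

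\begin{proof}
The invariant volume form $\Omega_T$ of a torus $T$ has at most a simple pole along any
divisorial valuation, and has a pole exactly along the monomial ones
\cite[Section 1]{GHK}. The form $\Omega=\bigwedge\dlog x_i$ of a cluster chart is
preserved by mutations, up to sign. It is therefore regular and nonzero outside
codimension two. On any open torus $T$ we get $\Omega=R\,\Omega_T$ with $R$ a unit.
If $R$ were not constant, $\Omega$ would have a multiple pole along a toric divisor of $T$.
\end{proof}

Let $T$ be a chart. Since $T$ is affine, its complement has pure codimension one.
By Lemma \ref{UFD}, it is the zero set of a product of distinct primes $z_i$, and these
form a basis of the units of $\C[T]$ modulo constants. This proves (i).

Let $u\in\Z_{\geq0}^d$, and let $\theta\in\Theta$ occur in the expansion of $z^u$.
By (T4) and Lemma \ref{SameVal}, $v(\theta)\geq v(z^u)$ for every monomial valuation of
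$T$. So the Newton polytope of $\theta$ in the variables $z$ is the point $u$, and $z^u$
is proportional to $\theta$. From now on, we scale the $z_i$ so that $z_i\in\Theta$, and
call them \emph{the coordinates} of $T$. By (T5),
\begin{equation}\label{MonTheta}
z^u\in\Theta\qquad\text{for all }u\in\Z^d_{\geq0}.
\end{equation}
The coordinates of a cluster chart are its cluster variables.

For any $\theta\in\Theta$ and large $u$, the product $\theta z^u$ is a polynomial in $z$.
By \eqref{MonTheta}, this polynomial is its expansion in the basis $\Theta$, so its
coefficients are nonnegative integers by (T1). This proves (iii). The $z_i$ are positive on
$\F_n^0$ by (T2), and a point with $z\in\R_{>0}^d$ lies in $\F_n^0$ by (iii). This proves (ii).

The form $\omega$ is regular outside codimension two, hence on $T$. Its coefficients in
the basis $\dlog z_i\wedge\dlog z_j$ are therefore Laurent polynomials. They are also integer
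polynomials in the functions $(z_i/x_k)\,\partial x_k/\partial z_i$, where $(x_k)$ is a cluster.
Every monomial valuation is nonnegative on these functions, so the coefficients are
constants. For a generic monomial valuation, these functions are integers modulo terms
of positive weight. Hence the constants are integers.

Theorem \ref{ThmPos} is proved.

\subsection{Mutation of a chart}

\begin{lem}\label{Ones}
Suppose that $\theta\theta'=\alpha M+\beta M'$, where $\theta,\theta'\in\Theta$,
$\alpha\beta\neq0$, and $M,M'$ are distinct monomials in the coordinates of a chart.
Then $\alpha=\beta=1$.
\end{lem}

\begin{proof}
By Lemma \ref{SameVal}, the weights on $\Sigma_0$ for which $v(M)<v(M')$ fill a nonempty
open cone. Choose a generic one and compare initial forms. By (T5), $\alpha=1$.
Similarly $\beta=1$.
\end{proof}

The next statement reverses the description of a mutation by blowing up given in \cite{GHK}.

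\begin{prop}\label{MutChart}
Let $T$ be a chart with $\Qc_T$ mutation equivalent to $\Qc$. Mutating the coordinates
of $T$ according to $\Qc_T$, at any vertex $k$, gives the coordinates of a chart with
quiver $\mu_k\Qc_T$.
\end{prop}

\begin{proof}
Define $M_k^\pm$ and $y_k$ from $z$ and $\Qc_T$, and let $D_k$ be the prime divisor $z_k=0$.
The form $\omega$ is regular at the general point of $D_k$, so its residue $\pm\dlog y_k$
vanishes on $D_k$. Thus $y_k$ equals a nonzero constant $-c$ on $D_k$, and
$$
z'=(M_k^++cM_k^-)/z_k\in\A_n.
$$
By Lemma \ref{UFD}, we can complete $y_k$ to a basis $y_k,q_3,\ldots,q_d$ of the Laurent
monomials in the $z_j$, $j\neq k$. Up to a factor invertible at the general point of $D_k$,
$$
\Omega=\mathrm{d}z_k\wedge \mathrm{d}(z'/M_k^-)\wedge \mathrm{d}q_3\wedge\cdots\wedge \mathrm{d}q_d.
$$
Since $\Omega$ does not vanish there, $z'/M_k^-,q_3,\ldots,q_d$ are algebraically
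independent on $D_k$.

Let $T'$ be the torus with coordinates $z'$ and $z_j$, $j\neq k$. We have shown that
$D_k$ maps dominantly to the hypersurface $y_k=-c$ of $T'$. The local rings of these two
divisors are discrete valuation rings of the same field, so they coincide. The
complement of the hypersurface is an open subset of $T$. Therefore $\A_n\subset\C[T']$,
and $T'$ is the chart $\{z'\prod_{j\neq k}z_j\neq0\}$.

Suppose that some $z_j$, $j\neq k$, divides $z'$. Then $b_{jk}=0$ and $y_k$ is constant on
$D_j$. But, by the argument above, the only Laurent monomials in the $z_i$, $i\neq j$,
that are constant on $D_j$ are the powers of $y_j$. This contradicts Lemma \ref{UFD}.
Hence $z'$ is proportional to the remaining coordinate of $T'$. By Lemma \ref{Ones},
that coordinate is $(M_k^++M_k^-)/z_k$. The quiver is given by the usual transformation
rule for $\omega$, see \cite{GSV}.
\end{proof}

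\subsection{Degrees and codegrees}

Choose lifts $\wt z_i\in\wt\Theta$ of the coordinates of a chart. By (T1), no cancellation
occurs in a product of basis elements when $t$ is set to $1$. Hence the monomials in the
$\wt z_i$ lie in $\wt\Theta$. Moreover, any element of $\wt\Theta$, multiplied by a large
such monomial, is a polynomial in $\wt z$ and $t^{\pm1}$. Thus $\wt z_1,\ldots,\wt z_d$
and $\wt z_{d+i}=t_i$ are coordinates on an open torus $\wt T\subset\Spec\wt\A$.

The algebra $\wt\A$ has a Poisson bracket such that, in each seed,
$$
\{x^m,x^{m'}\}=\Lambda(m,m')\,x^{m+m'},\qquad \Lambda(\wt b_k,e_i)=\delta_{ki},
$$
with $\Lambda$ unimodular \cite{GSV,BZ}. At $\Sigma_0$ one takes
$\Lambda=\left(\begin{smallmatrix}0&-I\\ I&-B\end{smallmatrix}\right)$.

The functions $\{\wt z_i,\wt z_j\}/\wt z_i\wt z_j$ are regular on $\wt T$, and all monomial
valuations are nonnegative on them. So they are constants $\Lambda'_{ij}$. For a generic
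monomial valuation, the initial forms of the $\wt z_i$ are multiples of monomials
$x^{m_i}$, and then $\Lambda'_{ij}=\Lambda(m_i,m_j)$. The $m_i$ generate $\Z^{2d}$, since each
$x_j$ is a Laurent polynomial in these initial forms. Thus $\Lambda'$ is integral and unimodular.

Every monomial valuation can therefore be written uniquely as $v_m$, and also as $v'_u$, where
$$
v_m(x^{m'})=\Lambda(m,m'),\qquad v'_u(\wt z^{\,u'})=\Lambda'(u,u').
$$

\begin{lem}\label{Initial}
If $v'_u=v_m$, then the initial form of $\wt z^{\,u}/x^m$ for this valuation is a constant.
\end{lem}

\begin{proof}
Call the valuation $v$. For any nonzero rational function $f$, the ratio
$\{x^m,f\}/(x^mf)$ equals the number $v(f)$ modulo terms of positive weight. Indeed,
this is clear for Laurent polynomials, and both sides turn products into sums. The same
holds for $\wt z^{\,u}$. So $R=\wt z^{\,u}/x^m$ satisfies $v(\{R,x_i\}/(Rx_i))>0$ for all
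$i\leq2d$. The initial form of $R$ thus commutes with all the $x_i$, and $\Lambda$ is
nondegenerate.
\end{proof}

We borrow the language of degrees and codegrees from Qin \cite{Qin}.

\begin{prop}\label{Codeg}
Let $\wt z^{\,u}$ be a lifted coordinate of a chart, and write
$\wt z^{\,u}=x^{\wt g}F(y)$ in any seed. Then $F$ has a monomial $y^\delta$ divisible by
all its other monomials. With the \emph{codegree} $\wt h=\wt g+\wt B\delta$, one has
$$
v'_u=v_{\wt g},\qquad v'_{-u}=v_{-\wt h}.
$$
\end{prop}

\begin{proof}
Fix $\e=\pm1$. Define $m$ by $v'_{\e u}=v_{\e m}$ and, for $i\leq d$, define $u_i$ by
$v'_{-\e u_i}=v_{-\e e_i}$. By Lemma \ref{Initial}, $x^m$ occurs in the expansion of
$\wt z^{\,u}$, and $\wt z^{\,u_i}$ occurs in the expansion of $x_i$. Hence
$$
\e\Lambda(m,e_i)=v'_{\e u}(x_i)\leq\Lambda'(\e u,u_i)
=v_{-\e e_i}(\wt z^{\,u})=\min_{m'}\e\Lambda(m',e_i),
$$
where $m'=\wt g+\wt B\nu$ runs over the exponents of $\wt z^{\,u}$. Now
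$\Lambda(m',e_i)=\Lambda(\wt g,e_i)+\nu_i$. So $m$ minimizes all the $\nu_i$ if $\e=1$,
and maximizes all of them if $\e=-1$.
\end{proof}

For a coordinate $\theta$ of a chart, put $h(\theta)=g(\theta)+B\delta$. The number
$\delta_k$ is the difference between the largest and the smallest eigenvalue of the
derivation $x_k^{-1}\{\,\cdot\,,x_k\}$ occurring in a lift of $\theta$. It therefore
depends only on $\theta$ and on the cluster variable $x_k$. We denote it by
$\delta(\theta,x_k)$.

\section{Tropical friezes}\label{TropSec}

\subsection{Signs of degrees}

We say that $\theta$ and $\theta'$ are \emph{exchanged} if the coordinates of two charts
differ only by the replacement of $\theta$ with $\theta'$. The exchange is \emph{simple}
if, moreover, $\theta\theta'=1+Z$, where $Z$ is one of the common coordinates.
Part (i) below is the familiar sign coherence.

\begin{lem}\label{Signs}
Let $\theta,\theta'\in\Theta$, and suppose that $g_k(\theta)g_k(\theta')<0$ in some seed.

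(i) The product $\theta\theta'$ is not in $\Theta$.

(ii) If $\theta$ and $\theta'$ are exchanged, then $|g_k(\theta)|=|g_k(\theta')|=1$.

(iii) If the exchange is simple, then one of $\theta,\theta'$ equals $x_k$ or $x_k'$.
\end{lem}

\begin{proof}
Choose lifts, of degrees $\wt g$ and $\wt g'$. Apply (T2) in the given seed and in its
mutation at $i$. By (T3), the product of the lifts contains the elements of degrees
\begin{equation}\label{TwoTerms}
\wt g+\wt g'\quad\text{and}\quad\wt g+\wt g'+\kappa_i\wt b_i,
\qquad\text{where }\kappa_i=[g_i]_++[g_i']_+-[g_i+g'_i]_+.
\end{equation}
Here $\kappa_i>0$ exactly when $g_ig_i'<0$. This gives (i).

For (ii), the common coordinates have $g_k=0$, by (i). The vectors $g$ of the coordinates
of a chart generate $\Z^d$: apply (T2) to the products of arbitrary elements of $\Theta$
with large monomials $z^u$. Hence $g_k$ and $g'_k$ are $\pm1$.

For (iii), the product has exactly two terms, given by \eqref{TwoTerms} with $i=k$, and one
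of them is a lift of $1$. After mutating at $k$ if necessary, we may assume that it is the
first, so that $g+g'=0$. The columns $\wt b_i$ are independent, so $\kappa_i=0$, and thus
$g_i=0$, for all $i\neq k$. Therefore $g$ or $g'$ equals $e_k$.
\end{proof}

\subsection{The recurrence}

For $\theta\in\Theta$, let $\g_{r,j}(\theta)$ be the component at $f_{r,j}$ of $g(\theta)$
in the seed $\Sigma_j$. Put $\g_{0,j}=\g_{w+1,j}=0$. By (T3) and \eqref{Yhat}, the component
at $f_{r,j+1}$ in the same seed is $-\g_{r,j-1}$, and
\begin{equation}\label{Trop}
\g_{r,j-1}+\g_{r,j+1}=[\g_{r-1,j}]_++[\g_{r+1,j}]_+-[-\g_{r,j}]_+,\qquad 1\leq r\leq w.
\end{equation}
This is a tropical $Y$-system, cf.\ \cite{FZ}. We call $\g(\theta)$ the \emph{tropical frieze}
of $\theta$. Two adjacent columns determine it, and it determines $\theta$. The seeds
$\Sigma_{j+n}$ and $\Sigma_j$ differ only by a relabeling, and this does not depend on the
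coefficients \cite{CKLP}. Hence
\begin{equation}\label{Glide}
\g_{r,j+n}=\g_{w+1-r,j}.
\end{equation}

Let $P_r$ and $N_r$ be the sums of $[\g_{r,j}]_+$ and of $[-\g_{r,j}]_+$ over
$j\in\Z/2n$. Summing \eqref{Trop} gives
\begin{equation}\label{Concave}
N_r=2P_r-P_{r-1}-P_{r+1},\qquad P_0=P_{w+1}=0.
\end{equation}
So $P$ is concave. If $\g\neq0$, then $P_r>0$ for $1\leq r\leq w$.

\begin{ex}\label{Entries}
For $\theta=f_{a,0}$, the columns $j=-5,\ldots,0$ of $\g$ are
$$
e_a,\quad 0,\quad -e_a,\quad -e_a,\quad 0,\quad e_a.
$$
Hence $g(\tau^3x_i)=-e_i$ for each variable $x_i$ of a seed $\Sigma_j$. Continuing to the
right, one finds $\g_{a,2}=1$ if $2\leq a\leq w-1$, and $\g_{a,4}=1$ if $3\leq a\leq w-2$.
Since $\g_{a,-2}=-1$, Lemma \ref{Signs}(i) gives
\begin{equation}\label{Outer}
\begin{aligned}
f_{a,j}f_{a,j+4}\in\Theta&\ \Longrightarrow\ a\in\{1,w\},\\
f_{a,j}f_{a,j+6}\in\Theta&\ \Longrightarrow\ a\in\{1,2,w-1,w\}.
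\end{aligned}
\end{equation}
\end{ex}

\subsection{Translation by three columns}

We now show that a simple exchange between arbitrary charts is always a translation by
three columns. This is what ties an unknown automorphism to the pattern. We identify the
vertices of the seeds $\Sigma_j$ by means of $\tau$.

\begin{prop}\label{Shift}
Let $\theta$ be a coordinate of a chart.

(i) The vector $-h(\theta)$ in $\Sigma_j$ equals $g(\theta)$ in $\Sigma_{j-3}$. Consequently,
\begin{equation}\label{Descent}
\delta(\theta,f_{2,j+1})-\delta(\theta,c_{j+1})=\g_{1,j}(\theta)+\g_{1,j-3}(\theta).
\end{equation}

(ii) If $\theta$ and $\theta'$ are related by a simple exchange, then there is a sign $\e$
such that $\g_{r,j}(\theta')=\g_{r,j-3\e}(\theta)$ for all $r,j$.
\end{prop}

\begin{proof}
(i) By Example \ref{Entries}, the matrix of $g$-vectors of $\Sigma_j$ with respect to
$\Sigma_{j-3}$ is $-I$. By tropical duality \cite{NZ}, so is the matrix of $c$-vectors. The
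separation formula \cite{FZ} then expresses the variable $y_k^{-1}$ of $\Sigma_j$, in terms of
$\Sigma_{j-3}$, as $y_k$ times a power series in $y$ with constant term $1$. In $\Sigma_j$, a
lift of $\theta$ is $x^{\wt h}$ times a polynomial in the $y_k^{-1}$ with nonzero constant
term. Substituting, we obtain the first claim.

In $\Sigma_j$ we have $g_k-h_k=\sum_ib_{ik}\delta_i$. For the vertex $k$ that carries $c_j$,
this is \eqref{Descent}, by \eqref{Yhat}.

(ii) Choose lifts $X,X'$ with $XX'=1+Y$, where $Y$ lifts $Z$. For a Laurent monomial $M$ in
the common coordinates and $t$, write $\{X,M\}=\lambda(M)XM$ and $\{X',M\}=\lambda'(M)X'M$.
Then
$$
\{Y,M\}=(\lambda(M)+\lambda'(M))(1+Y)M.
$$
The left side is a scalar multiple of $YM$. So $\lambda'=-\lambda$ and $\{Y,M\}=0$. Since
the bracket is nondegenerate, $\lambda(Y)\neq0$. By symmetry, we may assume $\lambda(Y)>0$.

Let $X=\wt z^{\,u}$ and $v=v'_u$. Then $v(X)=0$ and $v(M)=\lambda(M)$. In particular,
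$v(Y)>0$, so that $v(X')=0$, while $v(M)=-\lambda'(M)$. Thus $v$ is also the valuation
attached to the monomial $1/X'$ of the second chart. Proposition \ref{Codeg} gives
$g(\theta)=-h(\theta')$ in every seed. It remains to apply (i) to $\theta'$.
\end{proof}

\section{Automorphisms}\label{AutSec}

\subsection{Normalization}

Let $\varphi\in\Aut\A_n$. It takes each cluster to the coordinates of a chart, up to scalars.
So for each cluster variable $x$ there is a unique $\lambda_x\in\C^*$ with
$\varphi(\lambda_xx)\in\Theta$. By Lemma \ref{Ones}, the elements $\lambda_xx$ satisfy all the
exchange relations. Hence $x\mapsto\lambda_xx$ is a rescaling.

After composing with it, we may assume that $\varphi$ is \emph{normalized}: it takes each
cluster to the coordinates of a chart. Put
$$
\theta_j=\varphi(c_j).
$$
By Lemma \ref{FirstRow}, $\theta_i\theta_j\in\Theta$ unless $j-i\equiv\pm2,\pm3\pmod{2n}$.
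In the excluded cases, $\theta_i$ and $\theta_j$ are exchanged, and the exchange is simple
if $j-i\equiv\pm3$.

By Proposition \ref{Shift}, $\g(\theta_{j+3})$ is a translate of $\g(\theta_j)$ by three
columns. Two consecutive translations cannot be opposite, since $\theta_{j+6}\neq\theta_j$.
Hence there is a sign $\e$ with
\begin{equation}\label{Orbit}
\g_{r,j}(\theta_{3l})=\g_{r,j-3\e l}(\theta_0)\qquad\text{for all }l.
\end{equation}

\subsection{Proof of Theorem \ref{ThmAut}, Part (i)}

Let $3\nmid n$, and put $\g=\g(\theta_0)$. Since $3$ is invertible modulo $2n$, formula
\eqref{Orbit} shows that $\g(\theta_i)$ is the translate of $\g$ by $\e i$, for every $i$.

Suppose that no $\theta_i$ is an entry of the frieze. Apply Lemma \ref{Signs} in the seeds
$\Sigma_j$. It shows that
\begin{equation}\label{Two}
\g_{r,i}\,\g_{r,j}<0\ \Longrightarrow\ i-j\equiv\pm2\!\!\pmod{2n}
\ \text{ and }\ |\g_{r,i}|=|\g_{r,j}|=1.
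\end{equation}
Consider a row $r$ with a negative entry $\g_{r,j}$. It also has a positive entry. By
\eqref{Two}, $\g_{r,j}=-1$ and $\g_{r,j\pm1}=0$. Equation \eqref{Trop} at $(r,j\pm1)$ now
gives $\g_{r,j\pm2}>0$. By \eqref{Two} again, the nonzero entries of this row are exactly
$1,-1,1$, in columns $j-2,j,j+2$. Thus $P_r=2$ and $N_r=1$.

By \eqref{Concave}, $P$ attains its maximum in a row with a negative entry, so $P\leq2$.
Let $r$ be the first row with a negative entry. Then $2=P_r=rP_1$. If $r=1$, then
\eqref{Concave} gives $P_2=3$, which is impossible. If $r=2$, the first row has a single
nonzero entry $\g_{1,i}=1$, and \eqref{Trop} at $(1,i\pm1)$ gives $\g_{2,i\pm1}=1$.
This is also impossible, since the two positive entries of row $2$ are four columns apart.

So some $\theta_i$ is an entry. Comparing tropical friezes, we get $\theta_j=f_{a,\,i_0+\e j}$
for all $j$, with fixed $a$ and $i_0$. Since $\theta_0\theta_4\in\Theta$, \eqref{Outer} gives
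$a\in\{1,w\}$. The last row is a translate of the first, so
$\varphi\in\langle\tau,\iota\rangle$. This group has order $4n$, because the $2n$ functions
$c_j$ are distinct. Part (i) is proved.

\subsection{The case $n=3m$: the image of the first row}

Now $w\geq5$. Let $\cS$ be the orbit of $c_0$ under $\Gamma^+$. It contains the entries of the
rows $1,2,w-1,w$. We first describe the periodic solutions that will arise.

\begin{lem}\label{Periodic}
Let $s\neq0$ be a solution of \eqref{Trop} and \eqref{Glide} that is $3$-periodic in $j$
and has a nonnegative first row. Then the rows $3,\ldots,w-2$ are nonnegative and, after a
translation, the first three rows are
$$
(\alpha,0,0),\qquad(-\alpha,\alpha,\alpha),\qquad(2\alpha,0,0),\qquad\text{with }\alpha>0.
$$
\end{lem}

\begin{proof}
Let $p_r=([s_{r,j}]_+)_{j\in\Z/3}$, and let $|p_r|$ be the sum of its components. If row $r$
is nonnegative, \eqref{Trop} reads
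\begin{equation}\label{Linear}
p_{r-1}+p_r+p_{r+1}=|p_r|\,(1,1,1).
\end{equation}
We claim that two nonnegative rows $r,r+1$ cannot have $|p_{r+1}|-|p_r|=\eta>0$. Otherwise
\eqref{Linear} gives $p_{r+2}=p_{r-1}+\eta\,(1,1,1)$ and $|p_{r+2}|-|p_{r+1}|=\eta$. So row
$r+2$ is strictly positive and the argument repeats, contradicting $p_{w+1}=0$.

By \eqref{Linear}, $|p_2|=2|p_1|>0$. So row $2$ has a negative entry, say $s_{2,0}=-\beta$.
Then \eqref{Linear} shows that the first two rows are $(\alpha,0,0)$ and
$(-\beta,\alpha,\alpha)$. From \eqref{Trop} we get
$p_3=(\alpha+\beta,\alpha-\beta,\alpha-\beta)$, so $\beta\leq\alpha$. If $\beta<\alpha$, then row $3$
is positive, $p_4=(2\alpha-2\beta,\alpha,\alpha)$, and $|p_4|-|p_3|=\alpha-\beta$, contrary to the
claim. Hence $\beta=\alpha$.

Now $|p_2|=|p_3|$. The sequence $|p_r|$ is concave, and symmetric by \eqref{Glide}. So it is
constant for $2\leq r\leq w-1$. By \eqref{Concave}, the rows $3,\ldots,w-2$ have no negative
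entries.
\end{proof}

\begin{prop}\label{InOrbit}
If $\varphi$ is normalized, then $\theta_0\in\cS$, and the elements $\theta_{3l}$ form the
orbit of $\theta_0$ under $\tau^3$.
\end{prop}

\begin{proof}
Choose $\psi\in\Gamma^+$ that minimizes the nonnegative integer
$$
H(\psi)=\sum_{j\in\Z/2n}\delta\big(\theta_0,\psi(c_j)\big).
$$
The seeds $\psi(\Sigma_j)$ have the same quivers as the $\Sigma_j$ and are related by the same
mutations. So Section \ref{TropSec} and formula \eqref{Orbit} apply to the frieze
$\psi(f_{r,j})$. Let $\g$ be the tropical frieze of $\theta_0$ with respect to these seeds, and put
$$
s_{r,j}=\sum_{l=0}^{2m-1}\g_{r,j+3l}.
$$
By \eqref{Descent} and the choice of $\psi$,
$$
2s_{1,j}=H(\psi\sigma_{j+1})-H(\psi)\geq0.
$$

Suppose that no $\theta_{3l}$ is an entry $\psi(f_{r,j})$. By \eqref{Orbit} and
Lemma \ref{Signs}(i),(iii), no two terms of the sum $s_{r,j}$ have opposite signs. Hence $s$ is a
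nonzero solution of \eqref{Trop}, and we may assume that it is as in Lemma \ref{Periodic}.
Moreover, $\g$ vanishes wherever $s$ does, and elsewhere it is zero or has the sign of $s$.

Let $j\equiv0\pmod3$. Equation \eqref{Trop} at $(1,j\pm1)$ and at $(2,j\pm1)$ gives
$$
\g_{2,j\pm1}=\g_{1,j},\qquad \g_{2,j}=-\g_{2,j\pm2}.
$$
Combining these, we get $\g_{1,j+3}=-\g_{2,j}=\g_{1,j-3}$. So the first two rows of $\g$ are
$6$-periodic. The rows $3,\ldots,w-2$ are nonnegative, so \eqref{Trop} determines them
successively from the first two, and they are $6$-periodic as well. So are the last two rows, by
\eqref{Glide}. Then \eqref{Orbit} gives $\theta_6=\theta_0$, a contradiction.

Thus some $\theta_{3l}$ is an entry, and by \eqref{Orbit} we have
$\theta_{3l}=\psi(f_{a,\,i+3\e l})$ for all $l$, with fixed $a$ and $i$. Since $\theta_0\theta_6\in\Theta$,
\eqref{Outer} gives $a\in\{1,2,w-1,w\}$. Both statements follow, as $\psi$ commutes with $\tau^3$.
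\end{proof}

Applying the proposition to $\varphi\psi$ for all $\psi\in\Gamma^+$, we see that $\varphi$ maps
$\cS$ into itself and takes $\tau^3$-orbits to $\tau^3$-orbits. Applying it to the
normalization of $\varphi^{-1}$, we see that $\varphi(\cS)=\cS$.

\subsection{Proof of Theorem \ref{ThmAut}, Part (ii)}

We finish with the classical descent on Markov triples, as in \cite{ElH}. Let $\chi$ be a
real point of $\F_n$ with a $3$-periodic first row. Call it \emph{reduced} if
$$
\chi(f_{2,j})\geq\chi(c_j)>2\qquad\text{for all }j.
$$
Every element of $\Gamma^+$ has the form $\sigma_{i_1}\cdots\sigma_{i_l}\tau^e$, with
consecutive indices distinct. The first row $\psi(c_j)$ consists of three $\tau^3$-orbits.
Passing from $\psi$ to $\psi\sigma_i$ keeps two of them, on which $\chi$ takes values $a,b$, and
replaces the value $c$ on the third by $ab-c$. If $c\leq\max(a,b)$, then
\begin{equation}\label{Growth}
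ab-c\geq(\min(a,b)-1)\max(a,b).
\end{equation}
The orbit created at one step is kept at the next. By induction along the word, for reduced $\chi$
each new value is at least as large as all the previous ones. Therefore
\begin{equation}\label{Min}
\chi(\theta)\geq\max_j\chi(c_j)\qquad\text{for all }\theta\in\cS\text{ outside the first row}.
\end{equation}

Let $\chi_0$ be the regular $n$-gon, for which every $c_j$ equals $\rho=1+2\cos(2\pi/n)>2$.
Here \eqref{Growth} applies at every step. So $\chi_0\geq\rho$ on $\cS$, with equality only on
the first row, and $\chi_0$ takes finitely many values on $\cS$ below any given bound.

Replacing $\varphi$ by $\varphi\psi$, with $\psi\in\Gamma^+$, we may assume that
$\sum_{j=0}^2\chi_0(\varphi(c_j))$ is minimal. Then $\chi=\chi_0\circ\varphi$ is $3$-periodic and
reduced. Since $\varphi$ permutes the $\tau^3$-orbits in $\cS$, the least value of $\chi$ on $\cS$
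is $\rho$, and it is attained on exactly three orbits. By \eqref{Min}, these orbits form the
first row. Hence $\varphi(c_j)=c_{\pi(j)}$ for a permutation $\pi$ of $\Z/2n$.

Compare the relation
$$
c_{\pi(j-1)}c_{\pi(j+1)}=c_{\pi(j)}+\varphi(f_{2,j})
$$
with Lemma \ref{FirstRow}. Expansions in $\Theta$ are unique, and no entry of the second row lies
in the first. So $\pi(j-1)$ and $\pi(j+1)$ are the two neighbours of $\pi(j)$, and
$\varphi\in\langle\tau,\iota\rangle$.

We have shown that $\Aut\A_n=\Gamma G$. Since $\Gamma$ permutes the cluster variables, it
normalizes $G$ and meets it trivially. By \eqref{Growth} for $\chi_0$, a word
$\sigma_{i_1}\cdots\sigma_{i_l}\tau^e$ with $l\geq1$ is never trivial. Hence
$\Gamma^+/\langle\tau^3\rangle=\Z/2*\Z/3$. Finally, $\iota\notin\Gamma^+$, because $\iota$ does not commute
with $\tau^3$. Thus
$$
\Gamma/\langle\tau^3\rangle=
\langle\sigma,\tau,\iota\mid\sigma^2,\ \tau^3,\ \iota^2,\ (\iota\sigma)^2,\ (\iota\tau)^2\rangle
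\cong\PGL_2(\Z).
$$
All the generators permute the cluster charts. Theorem \ref{ThmAut} is proved.

\subsection{Proof of Theorem \ref{ThmRec}}\label{RecSec}

The quiver of a cluster chart is mutation equivalent to $\Qc$. Conversely, suppose that $\Qc_T$
is mutation equivalent to $\Qc$. Let $\A'$ be the cluster algebra of the seed $(z,\Qc_T)$ inside
the field of rational functions on $\F_n$, and let $\mathcal U'$ be its upper cluster algebra.
By Proposition \ref{MutChart}, each cluster of $\A'$ consists of the coordinates of a chart. Hence
$$
\A'\subset\A_n\subset\mathcal U'=\A'.
$$
Choose a seed of $\A'$ with quiver $\Qc$. Sending $\Sigma_0$ to this seed defines an automorphism
of $\A_n$, which takes some cluster to $z$. By Theorem \ref{ThmAut}, $T$ is a cluster chart.

Now let $n\leq9$, and let $T$ be any chart. The cones spanned by the $g$-vectors of the clusters
are dense in $\R^d$, by \cite[Corollary 1.2]{PY}. The vectors $g(z_i)$ form a basis of $\Z^d$, so
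the open cone that they span meets the interior of one of these cones. By \eqref{MonTheta},
some monomial in $z$ with all exponents positive then equals a cluster monomial with all
exponents positive. The complement of its zero set is both $T$ and a cluster chart.

Theorem \ref{ThmRec} is proved.

For Corollary \ref{CorZ}, suppose that $\Qc_T\cong\Qc$. Then the automorphism above can be
chosen to send $\Sigma_0$ to $z$. By Theorem \ref{ThmAut}(i), it is a translation or a reflection
of the pattern. These maps preserve the set of pairs of adjacent columns, and also the set of
double zig-zags.

\end{document}
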